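\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\be}{\mathbf e}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\title{Holeyominoes and cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
How many holes can $n$ face-connected unit cubes enclose in dimension $d$? Malen, Manin and Rold\'an showed that the answer is $\frac{d-1}{d}n-c_d(n)\,n^{(d-1)/d}$, where $c_d(n)$ is asymptotically between $1$ and $4(d-1)$. We determine $c_d(n)$ up to an error $O(d^{-2}+n^{-1/(2d)})$, with an absolute implied constant. In particular, it tends to $2e$ when $d$ and $n^{1/d}$ both grow. We also find its limit when $n^{1/d}$ converges. Together these results give the second-order term asymptotically, as $d\to\infty$, for every $n$.
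\end{abstract}
\maketitle

\section{Introduction}

Polyominoes go back to Golomb \cite{Go}, but the study of how many holes they can have is recent. In the plane it was begun by Kahle and Rold\'an \cite{KR} and completed by Malen and Rold\'an \cite{MR}. Variants include deep holes \cite{BU} and hyperbolic tessellations \cite{EPRRRT}. In higher dimensions, Malen, Manin and Rold\'an \cite{MMR} found the best possible number of holes per tile. They used a checkerboard held together by columns placed along a perfect code, and enclosed it in a solid cubical shell.

What remains is an isoperimetric problem: how many holes must be lost at the boundary? We show that in high dimensions the cube should be replaced by the cross-polytope. On a facet of the cross-polytope all the boundary cells have the same checkerboard color, so no shell is needed.

\subsection{Definitions and results}
We identify the unit cubes of the cubical tessellation of $\R^d$ with points of $\Z^d$ and call them \emph{cells}. Two cells are \emph{adjacent} if they share a $(d-1)$-face. A \emph{polyomino} is a finite connected set of cells, called its \emph{tiles}, and its \emph{holes} are the finite components of its complement. Let $f_d(n)$ be the largest number of holes of a polyomino with $n$ tiles, and write
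\[f_d(n)=\frac{d-1}{d}\,n-c_d(n)\,n^{\frac{d-1}{d}}.\]
The main theorem of \cite{MMR} says that $c_d(n)=\Theta(1)$ for fixed $d$. The bounds stated there are $1-o(1)\le c_d(n)\le 4(d-1)+o(1)$, and the proof allows $1$ to be replaced by $(2-1/d)^{(d-1)/d}$. We know of no later improvement for $d\geq3$.

Throughout this paper, \emph{the constants implied by $O(\cdot)$ are absolute}. Put
\[\gamma_d=\frac{d}{(d!)^{1/d}}\Bigl(2-\frac1d\Bigr)^{\frac{d-1}{d}},\]
so that $\gamma_d<2e$ and $\gamma_d\to2e$.

\begin{thm}\label{thm:main}
For all $d\geq2$ and $n\geq1$,
\[c_d(n)=\gamma_d+O\bigl(d^{-2}+n^{-\frac1{2d}}\bigr).\]
In addition,
\[\Bigl(1-\frac1d\Bigr)^{\frac{d-1}{d}}\gamma_d-O\bigl(n^{-\frac1{2d}}\bigr)\le c_d(n)\le\Bigl(1+\frac1{d(2d-1)}\Bigr)\gamma_d+O\bigl(n^{-\frac1{2d}}\bigr).\]
\end{thm}

For $d=2$ the constant on the left is $\sqrt{3/2}$, which is the true limit \cite{MR}. For $d=3$ we will see that $1.77<c_3(n)<2.33$ for all large $n$.

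When $n$ is only exponential in $d$, the boundary affects the leading term. The function
\[\theta(t)=\frac{1+t}{1-t}\,t^{-2t/(1-t^2)},\qquad\theta(0)=1,\]
is an increasing bijection from $[0,1)$ to $[1,\infty)$.

\begin{thm}\label{thm:exp}
If $d\to\infty$ and $n^{1/d}\to\theta(t)$, then $f_d(n)/n\to t$. Equivalently, $c_d(n)\to(1-t)\theta(t)$.
\end{thm}

Define $\Gamma$ on $[1,\infty)$ by $\Gamma(\theta(t))=(1-t)\theta(t)$; it increases from $1$ to $2e$. By passing to subsequences, the two theorems give
\[\sup_{n\geq1}\,\bigl|c_d(n)-\Gamma(n^{1/d})\bigr|\to0\qquad\text{as }d\to\infty.\]
One natural question is left open. For a fixed $d\geq3$ we do not find the exact limit of $c_d(n)$, and we do not prove that it exists.

Section \ref{sec:codes} collects facts about the Lee metric, and Section \ref{sec:lower} uses them to build polyominoes. Section \ref{sec:upper} bounds $f_d(n)$ from above and finishes the proof of Theorem \ref{thm:main}. Theorem \ref{thm:exp} is proved in Section \ref{sec:exp}. We write $D=d-1$ and $q=2d-1$, and $|x|$ denotes the $\ell^1$ norm.

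\section{Codes and balls in the Lee metric}\label{sec:codes}

For $\tau\in\Z/q\Z$, consider the Golomb--Welch code \cite{GW}
\[L=\Bigl\{y\in\Z^D:\sum_{j=1}^D jy_j\equiv\tau \pmod q\Bigr\}.\]
The numbers $0,\pm1,\dots,\pm D$ represent each residue once. Hence every $y\in\Z^D$ is within distance $1$ of exactly one code word, which we call $\pi(y)$. The next lemma will let us connect many columns with a single tile.

\begin{lem}\label{lem:link}
For each $\epsilon\in\{\pm1\}^D$ there are an integer $m\geq D/2$, vectors $v_0=0,v_1,\dots,v_m$ of norm at most $3$, and a set $L_\epsilon\subset L$ such that:
\begin{enumerate}
\item[(a)] if $p\in L$ and $y=p-\epsilon_1\be_1$, then
\[\{\pi(y)\}\cup\{\pi(y-\epsilon_j\be_j):1\le j\le D\}=\{p+v_0,\dots,p+v_m\};\]
\item[(b)] $v_m\ne0$, $L_\epsilon+v_m=L_\epsilon$, and the sets $L_\epsilon+v_i$ with $0\le i<m$ partition $L$.
\end{enumerate}
\end{lem}

\begin{proof}
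The code is symmetric about each code word, so we may assume $\epsilon_1=-1$. Put $w_1=-\be_1$, $w_j=\be_{j-1}-\be_j$ for $2\le j\le D$, and $w_d=2\be_D$. For $y=p+\be_1$, computing residues gives
\[\pi(y)=y+w_1,\qquad\pi(y-\be_j)=y+w_j,\qquad\pi(y+\be_j)=y+w_{j+1}.\]
The $D$ points $y-\epsilon_j\be_j$ thus produce indices $i\geq2$, each at most twice. Let $v_1,\dots,v_m$ be the vectors $w_i-w_1$ for the indices which occur. This proves (a).

Up to scaling, the only linear relation among the $w_i$ is $2(w_1+\dots+w_D)+w_d=0$. Its coefficients do not sum to zero, so $v_1,\dots,v_m$ are linearly independent. On the lattice they generate, define a homomorphism $\phi$ to $\Z/m\Z$ by $\phi(v_i)=i$. The code is a union of cosets of this lattice. Choose one coset of $\ker\phi$ inside each of them, and let $L_\epsilon$ be the union.
\end{proof}

Let $V_k(R)$ be the number of points of $\Z^k$ of norm at most $R$.

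\begin{lem}\label{lem:balls}
For $1\le k\le d$ and integers $R\geq2d$,
\[2V_{k-1}(R)\le V_k(R+1)-V_k(R)\le\frac{d}{R-d}V_k(R)\qquad\text{and}\qquad V_d(R)\le\frac{(2R+2d)^d}{d!}.\]
\end{lem}

\begin{proof}
A point of $\Z^{k-1}$ of norm at most $R$ extends to two points of $\Z^k$ of norm $R+1$. This gives the first inequality. The generating function of $V_k$ is $(1+s)^k(1-s)^{-k-1}$, so $V_k(R)=\sum_{i=0}^k\binom ki\binom{R-i+k}{k}$. The other two inequalities follow by estimating this sum term by term.
\end{proof}

\section{Building polyominoes inside cross-polytopes}\label{sec:lower}

We fill a ball with the checkerboard and columns of \cite{MMR}. The new point is to connect the columns with $O(1/d)$ tiles each, in place of a shell.

Fix an even $R\geq10$, and call a cell even or odd according to its norm. For $y\in\Z^D$ with $|y|\le R+1$, the \emph{roof} over $y$ is the odd cell $(y,R+1-|y|)$. For $p\in L$ with $|p|\le R+1$, the \emph{column} over $p$ consists of the cells $(p,z)$ of norm at most $R+1$. Call such a code word $p$
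\begin{itemize}
\item \emph{deep} if $|p|\le R-3$ and $|p_j|\geq4$ for all $j$;
\item \emph{marginal} if $|p|>R-6$ or $|p_j|\le6$ for some $j$.
\end{itemize}
A code word may be both. Let $A_R$ consist of the following cells.
\begin{enumerate}
\item All even cells of norm at most $R$, and all the columns.
\item For each $\epsilon$ and each deep $p\in L_\epsilon$ whose coordinates have signs $\epsilon$, the roof over $p-\epsilon_1\be_1$.
\item For each marginal $p$, the roofs over the next five points of a shortest lattice path from $p$ to $0$ (or over the whole path, if it is shorter).
\end{enumerate}

\begin{lem}
The set $A_R$ is a polyomino.
\end{lem}

\begin{proof}
An even tile over $y$ lies in or next to the column over $\pi(y)$, and every roof in (2) or (3) is adjacent to an even tile. It therefore suffices to connect each column to the roof over $0$. We use induction on the norm of its code word $p$.

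We first connect the column to one over a marginal word $p''$ with $|p''|\le|p|+3$. Suppose that $p$ is not marginal and has signs $\epsilon$. Write $p=p'+v_i$ with $p'\in L_\epsilon$, and choose $v=\pm v_m$ with $\epsilon\cdot v\le0$. Follow $p',p'+v,p'+2v,\dots$ until the first marginal word $p''$. Each of these words is within distance $3$ of a non-marginal word with signs $\epsilon$, so it is deep and has signs $\epsilon$. In particular $|p''|\le|p'|\le|p|+3$. The roof over a point $y$ with signs $\epsilon$ and $|y|\le R$ is adjacent to even tiles over $y$ and over each $y-\epsilon_j\be_j$. So by Lemma \ref{lem:link}, the tiles in (2) connect the columns over $p,p',p'+v,\dots,p''$.

The roofs over consecutive points of a path in (3) are adjacent to a common even tile. Thus the column over $p''$ is connected either to the roof over $0$, or to the roof over a point $y$ with $|y|=|p''|-5$. In the second case it is connected to the column over $\pi(y)$, and $|\pi(y)|<|p|$.
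\end{proof}

Put $V=V_d(R)$ and $N=V_D(R)$. Each of the $N$ vertical lines meeting the ball of radius $R$ contains one more even cell of the ball than odd. So the ball has $(V+N)/2$ even cells and $(V-N)/2$ odd cells. Let $\kappa$ be the number of these odd cells lying in columns, $\ell$ the number of columns, and $\mu$ the number of marginal words.

Each roof in (2) accounts for $m\geq D/2$ code words $p+v_0,\dots,p+v_{m-1}$ with the signs of $p$, and no word is accounted for twice. Each column has at most two cells of norm $R+1$. Hence $A_R$ has $n_R$ tiles and at least $h_R$ holes, where
\begin{equation}\label{eq:count}
n_R\le\frac{V+N}2+\kappa+\Bigl(2+\frac2D\Bigr)\ell+5\mu,\qquad h_R=\frac{V-N}2-\kappa.
\end{equation}

Now let $R\geq10d$, and choose $\tau$ uniformly at random. Each point is a code word with probability $1/q$, so Lemma \ref{lem:balls} gives
\begin{gather*}
\mathbb E\kappa=\frac{V-N}{2q},\qquad\mathbb E\ell=\bigl(1+O(d/R)\bigr)\frac Nq,\\
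\mathbb E\mu\le\frac{V_D(R+1)-V_D(R-6)+13DV_{D-1}(R+1)}{q}=O(d/R)N.
\end{gather*}
In the expectation of $\frac Ddn_R-h_R$, the multiples of $V-N$ cancel, because $\frac Dd(1+\frac1q)=1-\frac1q$. We may therefore fix $\tau$ so that
\begin{equation}\label{eq:deficit}
\frac Ddn_R-h_R\le\Bigl(\frac Dd+\frac2q+O(d/R)\Bigr)N=\Bigl(1+\frac1{dq}+O(d/R)\Bigr)N.
\end{equation}
The left side is nonnegative, by \eqref{eq:faces} below. Lemma \ref{lem:balls} also gives
\begin{equation}\label{eq:N}
N\le\frac{d}{2(R-d)}V\le\frac{R+d}{R-d}\cdot\frac d{(d!)^{1/d}}V^{D/d}.
\end{equation}

It remains to pass to arbitrary $n$. Let $\delta(n)=\frac Ddn-f_d(n)$, with $\delta(0)=0$. Two polyominoes can be placed on opposite sides of a coordinate hyperplane so that they share a face, and no hole is lost. Thus $\delta$ is subadditive. Also $\delta(n)\le n$.

If $n<n_{10d}$, then $n^{1/d}=O(1)$, so $c_d(n)=O(1)=O(n^{-1/(2d)})$. Otherwise take the largest even $R\geq10d$ with $n_R\le n$. We have $V\le n_R+h_R\le V_d(R+1)$ and
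\[\frac qdn_R=(n_R+h_R)+\Bigl(\frac Ddn_R-h_R\Bigr).\]
So $\frac qdn_R$ and $\frac qdn_{R+2}$, and hence $\frac qdn$, lie between $V$ and $(1+O(d/R))V$. Since $V^{1/d}=O(R/d)$, it follows that $d/R=O(n^{-1/d})$ and $n-n_R=O(n^{D/d})$. Now \eqref{eq:deficit} and \eqref{eq:N} yield
\[\delta(n)\le\Bigl(\Bigl(1+\frac1{dq}\Bigr)\gamma_d+O(n^{-1/d})\Bigr)n^{D/d}+\delta(n-n_R).\]
Bounding the last term by $n-n_R$ shows that $\delta(n)=O(n^{D/d})$ for all $n$. Applying this to the last term shows that it is $O(n^{D^2/d^2})$. As $D/d^2\geq1/(2d)$, we conclude that
\begin{equation}\label{eq:lower}
c_d(n)\le\Bigl(1+\frac1{dq}\Bigr)\gamma_d+O\bigl(n^{-\frac1{2d}}\bigr).
\end{equation}

When $d=3$ we can save a little. The signs $(-1,-1)$ give $m=2$ in Lemma \ref{lem:link}, and the code is invariant under a quarter turn about any code word. Using rotated copies of the same roofs in the other three quadrants replaces $2/D$ by $1/2$ in \eqref{eq:count}. This removes the term $1/(dq)$, so $\limsup c_3(n)\le\gamma_3<2.33$.

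\section{Upper bound}\label{sec:upper}

We start from the face count of \cite{KR,MMR}. It was suggested in \cite{MMR} that the bound could be tightened by playing cycles of the dual graph against the outer perimeter. We do this locally, and then apply an anisotropic isoperimetric inequality. For other passages from lattice isoperimetry to the continuum, see \cite{BE}.

Let $A$ have $n$ tiles and $h$ holes. Let $\Omega$ be the infinite component of its complement, and put $F=\Z^d\setminus\Omega$. A \emph{face} of a set $X$ is a pair $(z,\sigma)$ with $\sigma\in\{\pm\be_i\}$, $z\in X$ and $z+\sigma\notin X$. The faces of $F$ are the \emph{outer faces}; let $p_o$ be their number. Cells of $F$ adjacent to $\Omega$ are tiles.

Fix a rooted spanning tree of the dual graph of $A$, that is, of the adjacency graph on its tiles. Call the remaining edges \emph{chords}, and let $\chi$ be their number. A \emph{unit hole} has one cell, and other holes are \emph{large}. Let $g$ be the number of faces of $A$ bordering large holes. A large hole has perimeter at least $4d-2\geq3d$, so at least $2dh+g/3$ faces border holes. Counting the $2dn$ faces of all tiles gives $2dn\geq p_o+2(n-1+\chi)+2dh+g/3$, that is,
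\begin{equation}\label{eq:faces}
E:=p_o+2\chi+g/3\le2d\Bigl(\frac Ddn-h\Bigr)+2.
\end{equation}

\subsection{Trading cycles for perimeter}
Let $r\geq1$, and let $\omega$ be a positive function on cells with $\omega(z)\le e^{1/r}\omega(z')$ whenever $z$ and $z'$ are adjacent. In this subsection and the next, \emph{cells, faces and edges are counted with weights}. A face $(z,\sigma)$ has weight $\omega(z)$, and an edge has the mean weight of its ends. In particular $E$, $\chi$, $g$ and $\#Y$ denote weighted counts. Moving an object a bounded distance multiplies its weight by $1+O(1/r)$, and by a factor bounded away from zero.

Define $\Phi=\sum\omega(z)\sigma$, summed over the outer faces. We call a set of vectors \emph{admissible} if its members $x$ satisfy
\[x\cdot\Phi\le\bigl(1+O(1/r)\bigr)E\]
for every choice of $A$, tree, $r$ and $\omega$. Convex hulls and signed permutations of coordinates preserve admissibility. The cube $[-1,1]^d$ is clearly admissible.

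Write $z\up=z+\be_d$ and $z\dn=z-\be_d$. The indices $j,k$ range over $1,\dots,D$, and $z$ is \emph{beside} $z\pm\be_j$. A \emph{top} of a finite set $X$ is a cell $z\in X$ with $z\up\notin X$. We use the following counts:
\begin{itemize}
\item $T$ counts the tops, and $H_j$ counts the pairs of tops $\{w,w+\be_j\}$;
\item $P_j$ and $M_j$ count the faces in directions $\be_j$ and $-\be_j$;
\item $S_j$ counts the faces $(z,\be_j)$ where $z$ is not a top.
\end{itemize}
Sums over $j$ are denoted $H$, $M$ and $S$. If $w$ is a top, then $(w,\be_j)$ is a face, or $w+\be_j$ is a top, or $(w\up+\be_j,-\be_j)$ is a face. Therefore
\begin{equation}\label{eq:plane}
P_j-S_j+M_j+H_j\geq e^{-2/r}T.
\end{equation}
Unless we say otherwise, $X=F$, so that tops are tiles.

Assigning each tree edge to its child gives the \emph{forest bound}: the tree edges within a set $Y$ of tiles count for at most $e^{1/r}\#Y$. In particular $H\le e^{1/r}T+\chi$. Summing \eqref{eq:plane} over $j$ now gives $dT=O(E)$. By symmetry,
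\begin{equation}\label{eq:each}
\text{the outer faces in any one direction count for }O(E/d).
\end{equation}

Suppose that $x_1,\dots,x_D,\lambda\in[0,1]$ and $x_d=d-\lambda-\sum_jx_j$. Put $\beta_j=1-x_j$ and $\Delta=E-x\cdot\Phi$. Faces in direction $-\be_d$ contribute nonnegatively to $\Delta$, and $1-x_d=\lambda-\sum_j\beta_j$. Hence
\begin{equation}\label{eq:Delta}
\Delta\geq\lambda T+\sum_j\beta_j(P_j+M_j-T)+2\sum_jx_jM_j+2\chi+g/3.
\end{equation}
By \eqref{eq:plane}, \eqref{eq:each} and the bound on $H$,
\begin{equation}\label{eq:basic}
\Delta\geq(\lambda-1)T+\sum_j\beta_jS_j+\chi+g/3-O(E/r).
\end{equation}
Taking $\lambda=1$ and all $x_j=0$ shows that $D\be_d$ is admissible.

Let $\Diamond=\{x\in\R^d:|x|\le d\}$. The convex hull $W_1$ of $[-1,1]^d$ and the points $\pm D\be_i$ is admissible. It contains the cross-polytope of radius $D$ and, over each facet, a pyramid with apex $(\pm1,\dots,\pm1)$. These pyramids increase the volume by a factor $1+1/D$, so
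\begin{equation}\label{eq:W1}
\vol W_1\geq(1-1/d)^{D}\vol\Diamond.
\end{equation}

\subsection{A sharper trade in high dimensions}
We now reduce $\lambda$ from $1$ to $O(1/d)$ for typical $x$. The idea is that an efficient boundary looks like a checkerboard with a sparse set of connecting tiles on it. We delete those tiles before applying \eqref{eq:plane}.

\begin{prop}\label{prop:fine}
There is an absolute constant $C_0$ with the following property. If $d\geq2C_0$ and $\alpha=C_0/d$, then the vectors $x$ with
\[x_1,\dots,x_D\in[\alpha,\tfrac12],\qquad\sum_jx_j\geq D/4,\qquad x_d=d-\alpha-\sum_jx_j\]
form an admissible set.
\end{prop}

\begin{proof}
Here $\lambda=\alpha$, $\beta_j\geq1/2$ and $\sum_j\beta_j\le3D/4$. We may assume $\Delta<0$. Put $U=T+M+E/r$, so that $U=O(E)$. By \eqref{eq:basic}, each of $S$, $\chi$ and $g$ is $O(U)$, and hence so is $H$. Call a set or quantity \emph{small} if it counts for $O(U/d)$. None of the implied constants will depend on $C_0$.

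\smallskip\noindent\emph{Step 1: most tops look like a checkerboard.}
Let $Y_0$ consist of the tops and the cells of $F$ beside them. Suppose $z\in F$ is beside a top $w$, and neither $z$ nor $z\up$ is a top. Then $z\up$ has an outer face toward $w\up$, which is counted by $M$ or $S$. Thus $\#Y_0=O(U)$. Let $Y$ be the set of tiles in $Y_0\cup(Y_0-\be_d)$. By the forest bound, the edges within $Y$ count for $O(U)$.

A direction $k$ is \emph{good} for a top $w$ if $w-\be_k$ is a unit hole and $(w-\be_k)\up$ is a top. If $k$ is not good, then one of the following holds:
\begin{itemize}
\item $w-\be_k$ lies in $\Omega$, lies in a large hole, or is a tile;
\item $w-\be_k$ is a unit hole, and the tile above it is not a top.
\end{itemize}
These cases give, respectively, a face counted by $M$, a face counted by $g$, an edge within $Y$, and a face counted by $S$. Each such object determines $(w,k)$, so these pairs count for $O(U)$.

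Call a top $w$ \emph{regular} if it has at least $0.98D$ good directions and $w\dn$ is a unit hole. The tops failing the first condition form a small set. If $w$ fails only the second, then for each good $k$ the cell $w\dn-\be_k$ is a tile of $Y$ which is not a top. Together with $w\dn$ it gives an edge within $Y$, or a face counted by $g$ or $S$. So the irregular tops form a small set.

Call a regular top $w$ \emph{very regular} if it has at least $0.95D$ good directions $k$ for which $(w-\be_k)\up$ is regular. Any other regular top has at least $0.03D$ irregular tops of the form $(w-\be_k)\up$, and each irregular top arises from at most $D$ cells $w$. So the tops which are not very regular form a small set.

A \emph{hub} is a tile $v$ beside a regular top $w$. The cell $v\dn$ is then a tile, since it is adjacent to the unit hole $w\dn$. Likewise $u=v-\be_k$ is a tile whenever $k$ is good for $w$. Since $u\up$ is beside the top $(w-\be_k)\up$, either $u$ is a top or $u\up\in Y_0$. Thus $v$ has at least $0.98D$ edges $\{v-\be_k,v\}$ within $Y$, and the hubs form a small set.

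\smallskip\noindent\emph{Step 2: deleting hubs.}
Define a set $K$ of hubs by downward induction on the last coordinate: a tile $v$ lies in $K$ if it is beside a very regular top and $v\up\in\Omega\cup K$. Let $F'=F\setminus K$, and use primes for the counts belonging to $F'$. Let $N_j$ count the $v\in K$ with $v+\be_j\in F'$.

Each vertical run of $K$ begins at a top of $F$ and rests on a tile. So the tops of $F'$ are tiles, and $T'=T+O(\#K/r)$. Up to $O(\#K/r)$, the difference $P_j'+M_j'-P_j-M_j$ equals
\[\sum_{v\in K}\omega(v)\sum_{\pm}\bigl(\mathbf 1[v\pm\be_j\in F']-\mathbf 1[v\pm\be_j\in\Omega]\bigr).\]
The $+$ term is $2\cdot\mathbf 1[v+\be_j\in F']-\mathbf 1[v+\be_j\notin K]$, and the $-$ term is at most $\mathbf 1[v-\be_j\notin K]$. The last two indicators have the same weighted sum over $K$, up to $O(\#K/r)$. Hence
\[P_j'+M_j'\le P_j+M_j+2N_j+O(\#K/r).\]
Apply \eqref{eq:plane} to $F'$ and substitute in \eqref{eq:Delta}. Since $d(T+\#K)=O(E)$, we obtain
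\begin{equation}\label{eq:goal}
\Delta\geq\alpha(T+M)+2\chi-H'-2\sum_j\beta_jN_j-O(E/r).
\end{equation}

\smallskip\noindent\emph{Step 3: paying with chords.}
Split the chords of the form $\{z,z+\be_k\}$ into three disjoint classes. Let $\chi_1$ count those with neither end in $K$, $\chi_2$ those with only $z$ in $K$, and $\chi_3$ those with $z+\be_k\in K$. We suppress factors $1+O(1/r)$ in front of these counts, since they contribute $O(E/r)$.

A top of $F'$ cannot be beside a very regular top, or it would belong to $K$. So both ends of a pair counted by $H'$ lie in a small set: the tops which are not very regular, together with the tiles directly below $K$. By the forest bound, $H'$ is at most $\chi_1$ plus a small quantity.

Next consider the pairs $(v,j)$ counted by the $N_j$. Call a tile \emph{exposed} if it has at least $0.05D$ outer faces in the directions $-\be_k$. The exposed tiles form a small set. By the forest bound, the pairs with $v+\be_j$ exposed contribute at most $2\chi_2$ plus a small quantity to $2\sum_j\beta_jN_j$.

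For every other pair, we claim that there are at least $0.85D$ directions $k$ such that $u=v-\be_k$ satisfies
\begin{equation}\label{eq:triple}
u\text{ is a tile},\qquad u\up\text{ is in $\Omega$ or is a hub},\qquad u+\be_j\in F.
\end{equation}
Indeed, $v$ is beside a very regular top. So for at least $0.95D$ directions, $u$ is a tile and $u\up$ is beside a regular top. For these directions the second condition fails only if $u\up=v\up-\be_k$ lies in a hole. This is impossible if $v\up\in\Omega$. If $v\up\in K$, then $v\up-\be_k$ is a tile for all but at most $0.05D$ directions. Finally, the third condition excludes at most $0.05D$ directions, because $v+\be_j\in F$ is not exposed.

Give each triple $(v,j,k)$ obtained in this way the charge $\frac{8\beta_j}{3D}\omega(v)$. The total charge is at least the contribution of the remaining pairs to $2\sum_j\beta_jN_j$. For fixed $(v,k)$, the charges sum to at most $2\omega(v)$. We sort the triples according to the edge $uv$.
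\begin{itemize}
\item If $uv$ is a chord, the total charge is at most $2\chi_3$.
\item If $u$ is the parent of $v$, then $v$ determines $k$. The total is at most $2\#K$, which is small.
\item If $v$ is the parent of $u$ and $u\up$ is a hub, then that hub determines $(v,k)$. The total is again small.
\item Otherwise $v$ is the parent of $u$ and $u$ is a top, so $(u,j)$ determines the triple. As $u+\be_j\in F$, either $u+\be_j$ is a top or $(u\up+\be_j,-\be_j)$ is an outer face. The total is $O((H+M)/d)$, which is small.
\end{itemize}
Altogether $H'+2\sum_j\beta_jN_j\le2\chi+O(U/d)+O(E/r)$. Now \eqref{eq:goal} gives
\[\Delta\geq\bigl(C_0-O(1)\bigr)(T+M)/d-O(E/r),\]
and it suffices to take $C_0$ large.
\end{proof}

Let $W_2\subset\Diamond$ be the convex hull of all signed permutations of the vectors in Proposition \ref{prop:fine}.

\begin{lem}\label{lem:W2}
For large $d$, we have $\vol W_2\geq(1-O(1/d))\vol\Diamond$.
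\end{lem}

\begin{proof}
We first show that $W_2$ contains every $x$ with
\begin{equation}\label{eq:typical}
\sum_{i=1}^d\max(|x_i|,\alpha)\le d-\alpha,\qquad\sum_{i=1}^d\min(|x_i|,\tfrac12)\geq0.3d.
\end{equation}
Since $W_2$ is convex and invariant under sign changes, we may increase the coordinates and assume that $x_i\geq\alpha$ and $|x|=d-\alpha$. Put $y_i=\min(x_i,\frac12)$ and $Z=|x-y|$. Each $y+Z\be_i$ is a permutation of a vector in Proposition \ref{prop:fine}, and $x=\sum_i\frac{x_i-y_i}{Z}(y+Z\be_i)$.

Now choose $x$ uniformly in $\Diamond$. Write $x=\rho\xi$, where $|\xi|=d$ and $\rho^d$ is uniform on $[0,1]$ and independent of $\xi$. Each $|\xi_i|$ has density at most $1$, so the number $J$ of indices with $|\xi_i|\le2\alpha$ has mean at most $2C_0$. If the first condition in \eqref{eq:typical} fails, then $\rho<1/2$ or $d(1-\rho)<\alpha(J+1)$. Since $\mathbb P(d(1-\rho)<s)\le s$, this has probability at most $2^{-d}+\alpha(2C_0+1)=O(1/d)$.

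For the second condition, represent $|x_i|$ as $dX_i/(X_0+\dots+X_d)$ with independent standard exponential variables $X_i$. We have $\mathbb E\min(X_i,\frac12)=1-e^{-1/2}>0.39$. By Chebyshev's inequality, with probability $1-O(1/d)$ both $\sum_{i\geq0}X_i\le1.1d$ and $\sum_{i\geq1}\min(X_i,\frac12)\geq0.35d$. These imply the second condition.
\end{proof}

\subsection{From local to global}
Counts are now unweighted again. Let $W$ be a centrally symmetric convex body, and put $\|\xi\|_W=\max_{x\in W}x\cdot\xi$. We use the Sobolev form of Wulff's inequality \cite{Gr}: if $\psi$ and $\nabla\psi$ are integrable on $\R^d$, then
\begin{equation}\label{eq:wulff}
\int\|\nabla\psi\|_W\geq d\,(\vol W)^{1/d}\Bigl(\int|\psi|^{d/D}\Bigr)^{D/d}.
\end{equation}

\begin{prop}\label{prop:global}
If $W\subset\Diamond$ is admissible, then
\[c_d(n)\geq\Bigl(\frac{\vol W}{\vol\Diamond}\Bigr)^{1/d}\gamma_d-O\bigl(n^{-\frac1{2d}}\bigr).\]
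\end{prop}

\begin{proof}
Let $A$ have $n$ tiles and $f_d(n)$ holes, and let $r=n^{1/(2d)}$. Let $\bar F\subset\R^d$ be the union of the cubes of $F$. Put $\eta(\zeta)=(2r)^{-d}e^{-|\zeta|/r}$ and $\psi=\mathbf 1_{\bar F}*\eta$.

For $a\in\R^d$, let $\omega_a(z)$ be the integral of $\eta(a-\cdot)$ over the cube $z$. This is an allowed weight; write $E_a$ and $\Phi_a$ for the corresponding counts. By the divergence theorem, $-\nabla\psi(a)$ is the sum over outer faces $(z,\sigma)$ of $\sigma$ times the integral of $\eta(a-\cdot)$ over that face. This integral is $(1+O(1/r))\omega_a(z)$. So \eqref{eq:each} gives, for $x\in W$,
\[-x\cdot\nabla\psi(a)=x\cdot\Phi_a+O\Bigl(\frac{|x|E_a}{dr}\Bigr)\le\bigl(1+O(1/r)\bigr)E_a.\]
Since $\int\omega_a(z)\,da=1$, we get $\int\|\nabla\psi\|_W\le(1+O(1/r))E$.

We control the right side of \eqref{eq:wulff} with differential entropy $\mathcal H$. For independent random vectors $X,Y,Z$, the data processing inequality gives
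\[\mathcal H(X+Y+Z)-\mathcal H(X+Y)\le\mathcal H(X+Z)-\mathcal H(X),\]
an inequality going back to \cite{KV}. Take $X$ uniform on $\bar F$, and add the $d$ independent coordinates of a vector with density $\eta$ one at a time. This gives
\[-\int\psi\log\psi\le-\sum_{i=1}^d\int\psi_i\log\psi_i,\]
where $\psi_i$ is obtained by smoothing $\mathbf 1_{\bar F}$ in direction $\be_i$ only. Consider a point at distance $s$, along its line in direction $\be_i$, from the nearest outer face crossing that line. There $\min(\psi_i,1-\psi_i)\le e^{-s/r}$, so $-\psi_i\log\psi_i\le e^{-s/(2r)}$. Integrating, we find $-\int\psi\log\psi\le4rp_o$. Jensen's inequality for the probability density $\psi/\#F$ now yields
\[\Bigl(\int\psi^{d/D}\Bigr)^{D/d}\geq(\#F)^{D/d}\exp\Bigl(-\frac{4rp_o}{d\,\#F}\Bigr).\]

By \eqref{eq:lower} and \eqref{eq:faces}, we have $p_o\le E=O(dn^{D/d})$ and
\[\#F\geq n+f_d(n)\geq\bigl(2-1/d-O(n^{-1/d})\bigr)n.\]
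So the exponential factor is $1-O(1/r)$. Combining these estimates with \eqref{eq:wulff} and \eqref{eq:faces} gives
\[c_d(n)\geq\tfrac12(\vol W)^{1/d}(2-1/d)^{D/d}-O(1/r).\]
Finally, $\vol\Diamond=(2d)^d/d!$.
\end{proof}

Applying Proposition \ref{prop:global} to $W_1$ and using \eqref{eq:W1} gives the explicit lower bound on $c_d(n)$ in Theorem \ref{thm:main}. Applying it to $W_2$ and using Lemma \ref{lem:W2} gives $c_d(n)\geq\gamma_d-O(d^{-2}+n^{-1/(2d)})$ for large $d$; for bounded $d$ this is trivial. Together with \eqref{eq:lower}, this proves Theorem \ref{thm:main}.

\section{Exponentially large polyominoes}\label{sec:exp}

In the range of Theorem \ref{thm:exp}, connectivity costs only $o(n)$ tiles, and the problem reduces to vertex isoperimetry. Let $B=\{0,\pm\be_1,\dots,\pm\be_d\}$.

\begin{lem}\label{lem:compress}
If a set of $n$ cells has $h$ holes, then there is a set $X\subset\Z^d$ with $\#X=2h$ and $\#(X+B)\le2n$.
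\end{lem}

\begin{proof}
Let $n(y)$ be the number of tiles on the vertical line over $y\in\Z^D$. Assign each hole to a line with the fewest tiles among the lines it meets, and let $h(y)$ be the number of holes assigned to $y$. Suppose $h(y)>0$. Different holes occupy different gaps between the tiles of the line, so $h(y)\le n(y)-1$.

We claim that $h(y)\le n(y')$ for each neighbor $y'$ of $y$. This is clear if $n(y')\geq n(y)$. Otherwise no hole assigned to $y$ meets the line over $y'$. Hence if such a hole contains $(y,z)$, then $(y',z)$ is a tile, which proves the claim.

Now $X=\{(y,z):-h(y)<z\le h(y)\}$ satisfies $X+B\subset\{(y,z):-n(y)<z\le n(y)\}$.
\end{proof}

We use two known results about finite sets $X\subset\Z^d$. The isoperimetric theorem of Wang and Wang \cite{WW} implies that if $\#X\geq V_d(R)$, then $\#(X+B)\geq V_d(R+1)$. Petridis's form of Pl\"unnecke's inequality \cite{Pe} says that if $X$ is nonempty and $\#(X+B)\le K\#X$, then some nonempty $X'\subset X$ satisfies $\#(X'+kB)\le K^k\#X'$ for all $k$. Here $kB$ is the $k$-fold sumset.

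We also need the growth of balls. Apply Cram\'er's theorem to independent integer coordinates with distribution proportional to $s^{|z|}$. It shows that if $R/d\to\rho\geq0$, then
\[\frac1d\log V_d(R)\to\Lambda(\rho):=\inf_{0<s<1}\Bigl(\log\frac{1+s}{1-s}-\rho\log s\Bigr).\]
The function $\Lambda$ is continuous, strictly increasing and strictly concave. At $\rho(s)=2s/(1-s^2)$ it has value $\log\theta(s)$ and derivative $-\log s$.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Suppose that $f_d(n)\geq sn$ along a subsequence, where $t<s<1$. Lemma \ref{lem:compress} and Pl\"unnecke's inequality give a nonempty $X'$ with $\#X'\le2n$ and $\#(X'+kB)\le s^{-k}\#X'$ for all $k$. Choose $R$ with $V_d(R)\le\#X'<V_d(R+1)$. By the theorem of Wang and Wang,
\[V_d(R+k)\le s^{-k}V_d(R+1).\]
Since $V_d(R)\le2n$, we may assume that $R/d\to\rho\le\rho(t)$. Taking $k=\lfloor\varepsilon d\rfloor$ gives $\Lambda(\rho+\varepsilon)-\Lambda(\rho)\le-\varepsilon\log s$. For $0<\varepsilon<\rho(s)-\rho$ this is impossible, because $\Lambda'>-\log s$ on $(0,\rho(s))$. Hence $\limsup f_d(n)/n\le t$.

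For the other direction, let $0<s<t$, and take even $R$ with $R/d\to\rho(s)$. Let $b_R$ count the cells whose norm is at most $R$ and has the parity of $R$. Then $V_d(R)=b_R+b_{R-1}\le2b_R$. The generating function of $b_R$ is $(1+z)^{d-1}(1-z)^{-d-1}$, so this sequence is a convolution of log-concave sequences and is itself log-concave. The logarithms of $b_{R+1}/b_R$ and $b_R/b_{R-1}$ are therefore squeezed between difference quotients of $\Lambda$ on the two sides of $\rho(s)$, up to $o(1)$. So both ratios tend to $1/s$.

By averaging, we can choose $\tau$ in Section \ref{sec:lower} so that $\kappa+\ell\le2V_d(R+1)/q=o(b_R)$. As $\mu\le\ell$, it follows from \eqref{eq:count} that $A_R$ has $(1+o(1))b_R$ tiles and at least $(s-o(1))b_R$ holes. Moreover $b_R=(\theta(s)+o(1))^d=o(n)$. Gluing $\lfloor n/n_R\rfloor$ copies of $A_R$ and attaching the leftover tiles outside gives $\liminf f_d(n)/n\geq s$. Now let $s\to t$.
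\end{proof}

We close with the question that remains. In the plane the limit of $c_2(n)$ is smaller than $\gamma_2=\sqrt3$, so the error term $O(d^{-2})$ in Theorem \ref{thm:main} cannot simply be deleted. In our construction, the term of this order is the price of linking the columns, and it depends on the arithmetic of the code. It would be interesting to know whether $c_d(n)$ converges for each fixed $d\geq3$, and whether its limit depends on which perfect codes exist in dimension $d-1$.

\end{document}
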